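\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Cal}{{\rm Cal}\,}
\newcommand{\err}{{\rm err}}
\newcommand{\id}{{\rm id}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\tO}{\tilde O}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\vskip 8pt\noindent{\bf #1}.}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}

\begin{document}

\begin{center}
{\Large\bf Non-uniqueness in the Inverse Scattering Problem}

\vskip 5pt
{\Large\bf for the Vector Field of the Heavenly Equation}

\vskip 15pt
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the scattering data of the Hamiltonian vector field associated with the second heavenly equation do not determine the field, however small and smooth it is. Arbitrarily close to any compactly supported Hamiltonian there is one that can be varied inside a ball, in infinitely many directions, and corrected outside the ball so that the data remain exactly the same. The zero Hamiltonian, on the other hand, is determined by its data among smooth compactly supported Hamiltonians of any size.
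\end{abstract}

\section{Introduction}

In this paper we decide whether the scattering data of the vector field
\begin{equation}\label{L}
\hat L=\partial_z+\lambda\partial_x+\{\,\cdot\,,H\},\qquad \{f,g\}=f_xg_y-f_yg_x,\qquad \lambda\in\RR,
\end{equation}
determine the real Hamiltonian $H\in C_c^\infty(\RR^3)$. For $H=\theta_x$, $\hat L$ is the spatial Lax operator of Plebanski's second heavenly equation \cite{Pl}
\begin{equation}\label{heav}
\theta_{tx}-\theta_{zy}+\theta_{xx}\theta_{yy}-\theta_{xy}^2=0 .
\end{equation}
The trajectories of $\hat L$ solve $dx/dz=\lambda+H_y$, $dy/dz=-H_x$. For $\pm z$ large they are straight lines $(x,y)=\vec s_\pm+(\lambda z,0)$, and the scattering data are
\[
\vec\Delta[H](\vec s_-,\lambda)=\vec s_+-\vec s_- .
\]

Manakov and Santini \cite{MS1,MS2} derived from $\vec\Delta$ the other spectral data of $\hat L$, and gave formal equations meant to return the potential. Their justification is the first problem left open in \cite{MS1}. For the scalar vector field of the Pavlov equation this program was carried out in \cite{GSW} for small potentials, and pursued in \cite{Wu} for large ones. With a matrix group in place of the area preserving maps, one obtains the non-abelian Radon transform of \cite{MZ}. There uniqueness can fail for decaying fields \cite{No}, but compactly supported fields are always determined up to gauge \cite{Es,PS}. Counterexamples with compact support are known for linear transforms with a weight, which is a free function of the point and of the direction \cite{Bo,GN}. We are not aware of an earlier non-uniqueness result for (\ref{L}). We prove the following.

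\begin{theorem}\label{T1}
Let $H_0\in C_c^\infty(\RR^3)$, let $P_0$ be a point where $\partial_x^2H_0\neq0$, and let $U$ be a neighborhood of $P_0$. There is a ball $D\subset U$, centered at $P_0$, with the following property. Let $\cal F$ be a family of smooth functions supported in $D$ and bounded in every $C^j$ norm. Then there are $\eps_0>0$ and $H\in C_c^\infty(\RR^3)$ such that to every $f\in\eps_0{\cal F}$ there corresponds $H_f\in C_c^\infty(\RR^3)$ with
\[
H=H_0\ \mbox{ and }\ H_f=H_0+f\ \mbox{ in }D,\qquad \vec\Delta[H_f]\equiv\vec\Delta[H].
\]
The differences $H-H_0$ and $H_f-H_0$ are $x$-derivatives of smooth functions supported in $U$, and can be made arbitrarily small in any prescribed $C^m$ norm.
\end{theorem}

Every nonzero $H_0\in C_c^\infty$ has a point where $\partial_x^2H_0\ne0$. Hence the Hamiltonians that are not determined by their scattering data are dense in $C_c^\infty(\RR^3)$, and the same holds for the initial data $\theta\in C_c^\infty(\RR^3)$ of (\ref{heav}). In particular, no small norm condition makes the inverse problem uniquely solvable. One cannot replace ``dense'' by ``all'':

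\begin{theorem}\label{T2}
If $H\in C_c^\infty(\RR^3)$ and $\vec\Delta[H]\equiv0$, then $H\equiv0$.
\end{theorem}

The proofs rest on the following features of (\ref{L}).

\begin{itemize}
\item Where $H_{xx}\neq0$, a suitable oscillating function on the space of trajectories is the integral of a potential that can be placed at either of two positions. This is an instance of the cancellation of singularities known for ray transforms with folds or conjugate points \cite{SU,MSU}. We obtain it from a Cauchy integral identity, which is a form of the commutator formula of \cite{PU}.
\item Non-oscillating functions are supplied by the nonlinearity. Moving a wave from one of its positions to the other, across a second wave, changes the scattering map by their Poisson bracket. Two such moves produce any function of zero mean.
\item The errors are removed in a sequence of thin shells, with growing frequencies. The iteration is of Nash type \cite{Na}, and the use of shells recalls the example of \cite{Bo}.
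\item Theorem \ref{T2} follows from an energy identity, in the spirit of the Pestov identities used for transparent connections \cite{Pa}.
\end{itemize}

\section{The inverse problem}

\noindent{\bf A pencil of 2-forms}. Put $P_0$ at the origin. Let $\varrho=(x^2+y^2+z^2)^{1/2}$, $D_r=\{\varrho\le r\}$ and $\vol=dx\wedge dy\wedge dz$, and denote the $C^m$ norm by $\|\cdot\|_m$. To treat $\lambda=\infty$ like the other values we set $\lambda=\tan\tau$ and
\begin{gather*}
L_\tau=\cos\tau\,(\partial_z+\{\,\cdot\,,H_0\})+\sin\tau\,\partial_x,\\
\alpha^0=x\,dy+H_0\,dz,\qquad \alpha^1=y\,dz,\qquad \alpha_\tau=\cos\tau\,\alpha^0+\sin\tau\,\alpha^1 .
\end{gather*}
Then $d\alpha_\tau=\iota_{L_\tau}\vol$, the field $T=[L_\tau,L_{\tau+\pi/2}]$ is independent of $\tau$, and
\begin{gather}
L_\tau=\cos(\tau-\tau')L_{\tau'}+\sin(\tau-\tau')L_{\tau'+\pi/2},\label{pencil}\\
\vol(L_\tau,L_{\tau+\pi/2},T)=\partial_x^2H_0.\label{contact}
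\end{gather}

Straightening $L_\tau$ near the origin, we obtain coordinates $(\xi,s)$, $\xi=(p,q)$, centered at the origin and smooth and periodic in $\tau$, in which $L_\tau=\partial_s$ and $d\alpha_\tau=dp\wedge dq$. The integral curves of $L_\tau$ will be called {\it rays}; they are labeled by $(\xi,\tau)$. For functions of $(\xi,\tau)$ we write $\{F,G\}=F_pG_q-F_qG_p$ and $X_G=(G_q,-G_p)$.

Fix a small coordinate box on which $\varrho^2$ has positive definite Hessian in $(\xi,s)$ for every $\tau$. Fix $r_0$ so that $D_{5r_0}$ lies in the box and in $U$, and $\partial_x^2H_0\ne0$ on $D_{5r_0}$. The ball of Theorem \ref{T1} will be $D=D_{r_0/4}$. Let $\Omega_r=\Omega_r(\tau)$ be the set of labels $\xi$ of the rays that meet $D_r$. For $r_0\le r<r+\ell\le 2r_0$ the following facts hold, with a fixed $c>0$.
\begin{itemize}
\item $\Omega_r$ is convex and contains a fixed disc.
\item A ray whose label $(\xi,\tau)$ is within $c\ell$ of that of a ray meeting $D_r$ meets $D_{r+\ell}$.
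\item On a ray meeting $D_r$ one has $|\partial_s\varrho|\ge c\ell$ outside $D_{r+\ell}$.
\end{itemize}
The part of a ray on which $\partial_s\varrho>0$ is its {\it outgoing half}.

\head{Scattering maps} A {\it perturbation} is a pair $\beta=(\beta^0,\beta^1)$ of smooth 1-forms supported in $D_{2r_0}$, with $\|\beta\|_{25}\le c_0$. We put $\beta_\tau=\cos\tau\,\beta^0+\sin\tau\,\beta^1$. The {\it characteristics} of $\beta$ are the curves tangent to the kernel of $d(\alpha_\tau+\beta_\tau)$. We take $c_0$ so small that they are graphs $\xi=\xi(s)$ along which $\varrho^2$ is strictly convex. Thus a characteristic that leaves a ball $D_r$ does not return to it inside the box.

The scattering map $S[\beta]=S_\tau[\beta]$ sends the initial value of $\xi$ to the final one. It preserves area. If $\beta$ is supported in $D_r$, it is the identity outside $\Omega_r$, and we extend it by the identity to $\RR^2$. The usual estimates for flows, inverses and compositions (see, e.g., \cite{Ha}) give, jointly in $(\xi,\tau)$,
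\begin{equation}\label{tame}
\|S[\beta]-\id\|_m+\|S[\tilde\beta]\circ S[\beta]^{-1}-\id\|_m\le C_m\big(\|\beta\|_{m+1}+\|\tilde\beta\|_{m+1}\big).
\end{equation}

For a compactly supported area preserving diffeomorphism $R$ of $\RR^2$, let $\sigma_R$ be the compactly supported function with $d\sigma_R=R^*(q\,dp)-q\,dp$. The Calabi invariant $\Cal R=-\frac12\int\sigma_R\,dp\,dq$ is additive under composition. If $\dot R=X_G\circ R$ with $G$ compactly supported, then $\dot\sigma_R=(qG_q-G)\circ R$, so that $\Cal R$ has derivative $\int G\,dp\,dq$.

\begin{lemma}\label{Lvar}
Let $\beta$ and $\beta+\eta$ be perturbations, and let $G(\xi)$ be the integral of $\eta_\tau$ along the characteristic of $\beta$ with final label $\xi$. Then $\|G\|_{20}\le C\|\eta\|_{20}$ and
\begin{gather}
S[\beta+\eta]=(\id+X_G)\circ S[\beta]+O(\|\eta\|_2^2),\label{var}\\
\Cal S[\beta]=\int\beta_\tau\wedge d\alpha_\tau+\frac12\int\beta_\tau\wedge d\beta_\tau.\label{cal}
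\end{gather}
\end{lemma}

\begin{proof}
Use as coordinates $s$ and the final label of the characteristic of $\beta$ through a point. This change of variables is bounded in $C^{24}$ and turns $d(\alpha_\tau+\beta_\tau)$ into $dp\wedge dq$. If $\eta_\tau=\eta_pdp+\eta_qdq+\eta_sds$, the characteristics of $\beta+\eta$ solve
\begin{equation}\label{ode}
\frac{d\xi}{ds}=\frac{(\partial_q\eta_s-\partial_s\eta_q,\ \partial_s\eta_p-\partial_p\eta_s)}{1+\partial_p\eta_q-\partial_q\eta_p}.
\end{equation}
Freezing $\xi$ and dropping the denominator costs $O(\|\eta\|_2^2)$, and integration in $s$ then gives (\ref{var}). Along the path $\mu\beta$, $0\le\mu\le1$, the Calabi invariant therefore has derivative $\int\beta_\tau\wedge(d\alpha_\tau+\mu\,d\beta_\tau)$, which gives (\ref{cal}).
\end{proof}

We use two types of elementary perturbations, each given by one function $h$:
\[
\mbox{type 0: }\ [h]=(h\,dz,\,0),\qquad\qquad \mbox{type 1: }\ [h]=(0,\,h\,d\zeta/\zeta_x).
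\]
Here $\zeta$ is a first integral of $L_0$ with $\zeta_x\neq0$ on $D_{5r_0}$; it exists if $r_0$ is small. Type 0 just replaces $H_0$ by $H_0+h$. Type 1 is needed near $\lambda=\infty$, and will be removed at the end by a change of variables.

Until the iteration, we measure $\tau$ from $0$ for type 0 and from $\pi/2$ for type 1. For both types, then, $[h]_\tau=\cos^2\tau\;h\,ds$ along the rays, and $[h]_\tau\wedge d[h]_\tau=0$. By (\ref{cal}), adding $[h]$ to a perturbation with disjoint support increases the Calabi invariant by $\cos^2\tau\int h\,\vol$.

\head{Reducing the mismatch} For two perturbations put
\[
\err(\tau)=\sup_\xi\big|S_\tau[\tilde\beta]-S_\tau[\beta]\big|.
\]
The main step is the following statement.

\begin{prop}
Fix a type and $\chi\in C_c^\infty(-\pi/2,\pi/2)$ with $0\le\chi\le1$. Let $n\ge n_*$, where $n_*$ is an absolute constant, let $N=1000n$, and let $k\ge k_*(n)$. Suppose that
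\[
k^{-2n}\le\eps\le k^{-n/2},\qquad \ell=1/\log k,\qquad r_0\le r\le 2r_0-\ell .
\]
There is a function $h$, depending only on these data, with the following property. Let $\beta,\tilde\beta$ be supported in $D_r$, with $C^{25}$ norms at most $c_0/2$ and $C^N$ norms at most $k^N$. Assume that, for all $\tau$, their Calabi invariants agree and $\err(\tau)\le\eps$. Then there is a function $g$ such that $\beta+[h]$ and $\tilde\beta+[h+g]$ have equal Calabi invariants, and their mismatch satisfies
\begin{equation}\label{gain}
\err'(\tau)\le(1-\chi(\tau))\,\err(\tau)+\eps^{1.1},\qquad |\tau|\le\pi/2 .
\end{equation}
The functions $h,g$ are supported in $r+\ell/2<\varrho<r+\ell$, on outgoing halves of rays whose angle is within $\ell$ of the support of $\chi$. For all $m$,
\begin{equation}\label{size}
\|h\|_m+\|g\|_m\le C_{m,n}\,\eps^{1/8}k^{1.025\,m}.
\end{equation}
\end{prop}

The proof occupies the next five paragraphs. In them, constants $C,C_m$ may depend on $n$, $\chi$, $H_0$ and $r_0$, but not on $k,\eps,r,\beta,\tilde\beta$, while $C'$ denotes absolute constants. We write $\tO(\mu)$ for a quantity bounded by $Ck^{C'}\mu$. Since $k\le\eps^{-2/n}$, the factor $Ck^{C'}$ is smaller than any fixed negative power of $\eps$ if $n_*$ and $k_*(n)$ are large. A quantity is {\it negligible} if it is $O(k^{-m})$ for every $m$. We put
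\[
\Lambda=k^{1.01},\qquad K=k^{1.02},\qquad \delta=e^{-\sqrt{\log k}},\qquad t=\frac{\varrho-r-3\ell/4}{\delta}.
\]
All fixed powers of $\ell$ and $\delta$ are $k^{o(1)}$, and $\delta$ is smaller than any power of $\ell$. Only the region $|t|\le600$ will be used. An {\it amplitude of size $\mu$} is a function $M(\xi,\tau)$ with $\|M\|_m\le C_mk^{C'}\mu\Lambda^m$ for all $m$.

\head{Phases and their roots} Take a cubic grid of mesh $\delta^3$ in the variables $(\xi,\tau)$, and the open cubes $I$ of side $3\delta^3$ centered at its nodes. Let $\psi_I$ be a standard partition of unity subordinate to them, and let $\tilde\psi_I\in C_c^\infty(I)$ equal 1 near the support of $\psi_I$; both are amplitudes of size 1. We keep only the cubes that meet the set $\{\xi\in\Omega_{r+\ell/10}(\tau),\ \tau\in{\rm supp}\,\chi\}$. There are $k^{o(1)}$ of them, and all their rays meet $D_{r+\ell/5}$. They can be given 27 colors so that cubes of the same color are disjoint.

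A function $\phi(\xi,\tau)$ is also a function of the point $P=(x,y,z)$ and of $\tau$, annihilated by $L_\tau$. Let $V$ be the derivative in $\tau$ at fixed $P$. From $[V,L_\tau]=L_{\tau+\pi/2}$ we get
\begin{equation}\label{jet}
\partial_sV\phi=-L_{\tau+\pi/2}\phi,\qquad \partial_s^2V\phi=-T\phi .
\end{equation}
By (\ref{contact}), the 2-jet of $V\phi$ at a point of a ray is thus an invertible linear function of $d\phi$, with uniformly bounded inverse.

Fix a cube $I$, and use $t$ as a parameter on the outgoing half of its central ray. For a polynomial $Q$ of degree at most 2, let $\phi_Q$ be the linear function of $(\xi,\tau)$ for which $V\phi_Q$ has the same 2-jet as $Q(t)$ at $t=0$. Only finitely many fixed polynomials will occur. The coefficients of $\phi_Q$ are $O(\delta^{-2})$. On the central ray, the Taylor remainder is therefore $O(\delta^{-2}\delta^3\ell^{-C})$. Passing to another ray of $I$ at the same $t$ changes $V\phi_Q$ by $O(\delta^{-2}\delta^3\ell^{-1})$. Hence
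\begin{equation}\label{root}
V\phi_Q=Q(t)+o(1)\quad\mbox{for }|t|\le600\mbox{ on the outgoing halves of the rays of }I .
\end{equation}
Moreover, (\ref{contact}) and (\ref{jet}) give
\begin{equation}\label{wr}
\{\phi_Q,\phi_{\tilde Q}\}=\omega_I\,(Q'\tilde Q''-Q''\tilde Q'),\qquad \omega_I=\frac{(dt/ds)^3}{\partial_x^2H_0}\bigg|_{t=0},
\end{equation}
and both $|\omega_I|$ and its inverse are at most $k^{o(1)}$.

\head{Potentials with prescribed integrals} A wave with phase $\phi_Q$ can be produced by a potential placed at either root of $Q$.

\begin{lemma}\label{Lreal}
Let $F={\rm Re}\,(Me^{iK\phi_Q})$, where $M$ is an amplitude of size $\mu\le1$ supported in $I$. Let $t_*\in[0,590]$ be a simple root of $Q$, and its only root in $|t-t_*|\le1/10$. There is a real function $g$, supported in the layer ${\cal L}=\{|t-t_*|<1/10\}$ and on the outgoing halves of the rays of $I$, such that
\[
\int g\,\vol=0,\qquad \|g\|_m\le C_mk^{C'}\mu\,k^{1.025\,m},
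\]
and the following holds. If $\gamma$ is a component of the intersection of $\cal L$ with a ray $(\xi,\tau)$, $|\tau|\le\pi/2$, then up to a negligible remainder
\[
\int_\gamma[g]_\tau=\begin{cases}F(\xi,\tau)&\mbox{if $\varrho$ increases along $\gamma$},\\ 0&\mbox{otherwise.}\end{cases}
\]
On the rays meeting $D_{r+\ell/2}$, the $\xi$-derivatives of the remainder are also negligible.
\end{lemma}

We shall say that $g$ {\it realizes $F$ at $t_*$}.

\begin{proof}
For $P\in{\cal L}$ let $Z(P,\tau)=Me^{iK\phi_Q}/\cos^2\tau$ if $L_\tau\varrho(P)>0$, and $Z=0$ otherwise. The rays of $I$ cross $\cal L$ transversally, so $Z$ is smooth and $L_\tau Z=0$. Its support in $\tau$ lies in a fixed compact subset of $(-\pi/2,\pi/2)$. For $|\tau|\le\pi/2$ define
\[
\kappa(P,\tau)=\frac1{2\pi i}\int\frac{Z(P,\tau')\,d\tau'}{\sin(\tau'-\tau)-i0}.
\]
By (\ref{pencil}), the function
\[
g_0=L_\tau\kappa=-\frac1{2\pi i}\int L_{\tau'+\pi/2}Z(P,\tau')\,d\tau'
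\]
does not depend on $\tau$. In Fourier form,
\[
\kappa=\frac1{2\pi}\int_0^\infty d\nu\int e^{i\nu(\tau-\tau')}\,\frac{\tau'-\tau}{\sin(\tau'-\tau)}\,Z(P,\tau')\,d\tau',
\]
and $Z-\kappa$ is the same integral over $\nu<0$. The phase has $\tau'$-derivative $KV\phi_Q-\nu$.

Suppose $1/20\le|t-t_*|\le1/10$. By (\ref{root}), this derivative has modulus at least $cK+|\nu|$ for $\nu>0$ where $Q(t)<0$, and for $\nu<0$ where $Q(t)>0$. Each integration by parts then gains $k^{o(1)}\Lambda/(K+|\nu|)$. Consequently, on this set,
\begin{equation}\label{side}
\kappa\ \mbox{ is negligible where }Q(t)<0,\qquad \kappa-Z\ \mbox{ is negligible where }Q(t)>0 .
\end{equation}
The same is true of their $P$-derivatives, since these only introduce powers of $K$.

Let $\chi_*(t)$ be a cutoff supported in $\cal L$ and equal to 1 for $|t-t_*|\le1/20$. Put
\[
g={\rm sgn}\,Q'(t_*)\ {\rm Re}\,L_{\pi/2}\big(\chi_*\,\kappa(\cdot,\pi/2)\big).
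\]
The support and the norms are as stated, and $\int g\,\vol=0$ because $L_{\pi/2}$ is divergence free. Since $Z(\cdot,\pi/2)=0$, (\ref{side}) shows that $g$ differs negligibly from ${\rm sgn}\,Q'(t_*)\,{\rm Re}\,\chi_*g_0$. Finally,
\[
\int_\gamma\chi_*g_0\,ds=-\int_\gamma\kappa\,d\chi_* ,
\]
and $Z$ is constant on $\gamma$. If this constant is zero, the integral is negligible by (\ref{side}). Otherwise $\gamma$ crosses the layer outwards. Only the side where $Q>0$ contributes, and it gives ${\rm sgn}\,Q'(t_*)\,Z$.
\end{proof}

\head{The mismatch as a divergence} Let $R=S[\tilde\beta]\circ S[\beta]^{-1}=\id+v$. The field $v=(v^1,v^2)$ is supported in $\Omega_r$, and $\sup_\xi|v|=\err(\tau)\le\eps$. By (\ref{tame}), $\|v\|_{N-1}\le Ck^N$, and interpolation gives $\|v\|_1\le Ck^2\eps$. The function $E=qv^1-\sigma_R$ is supported in $\Omega_r$ and satisfies, at fixed $\tau$,
\[
dE=v^1dq-v^2dp-v^2dv^1 .
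\]
Hence
\[
X_E=v+\tO(\eps^2),\qquad \|E\|_0\le C\eps,\qquad \|E\|_{N-2}\le Ck^N .
\]
Since $\Cal R=0$, we have $\int E=\int qv^1=\int qE_q+\tO(\eps^2)$, and so $\int E\,dp\,dq=\tO(\eps^2)$.

Mollify $E$ in $(\xi,\tau)$ at scale $1/\Lambda$, using a compactly supported kernel whose moments of orders $1,\dots,N$ vanish. The result $E_\Lambda$ is an amplitude of size $\eps$, and
\[
\|E-E_\Lambda\|_1\le C\Lambda^{3-N}k^N=Ck^{3.03-10n}\le\eps^2 .
\]
Let $\rho$ be a bump of integral 1, supported in a disc contained in every $\Omega_{r_0}(\tau)$. Bogovskii's formula \cite[Section III.3]{Ga},
\[
W(\xi)=\int_{\RR^2}E_\Lambda(\xi-w)\,w\int_0^\infty\rho(\xi+\nu w)(1+\nu)\,d\nu\,dw,
\]
gives a vector field with $\dv W=E_\Lambda-\rho\int E_\Lambda$. It is supported in the convex hull of the supports of $E_\Lambda$ and $\rho$, hence in $\Omega_{r+\ell/10}$. The kernel and its $\xi$-derivatives are $O(1/|w|)$, so $W$ is an amplitude of size $\eps$. We have obtained
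\begin{equation}\label{div}
X_{\dv W}=v+\tO(\eps^2).
\end{equation}

\head{The correction} We use the polynomials
\[
\begin{array}{ll}
Q_a=6-6t^2, & Q_c=Q_a+Q_b=(t-2)(t-3),\\[2pt]
Q_b=7t^2-5t,\qquad & Q_-=Q_a-Q_b=6+5t-13t^2 .
\end{array}
\]
Form 54 groups of cubes, $j=1,\dots,54$, by taking each color twice. For a cube $I$ in the group $j$, let $\phi_a,\phi_b,\phi_c,\phi_-$ be the phases of the shifted polynomials $Q_a(t-10j),\dots,Q_-(t-10j)$. Thus $\phi_c=\phi_a+\phi_b$ and $\phi_-=\phi_a-\phi_b$.

By (\ref{wr}), $\{\phi_a,\phi_b\}=-60\,\omega_I$. The two phases $\phi_c$ attached to $I$, in the groups $j$ and $j'$, have bracket $40(j'-j)\omega_I$. The corresponding constant vectors $X_{\phi_c}$ are therefore independent, and we can write $-\chi\psi_IW=\sum_jW_{Ij}X_{\phi_c}$, with two scalar amplitudes $W_{Ij}$ of size $\eps$. It follows that
\begin{equation}\label{sum}
\sum_{I,j}\{W_{Ij},\phi_c\}=-\chi\,\dv W .
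\end{equation}

For each pair $(I,j)$ define the amplitudes
\[
M_1=\frac{2W_{Ij}}{\eps^{1/7}K},\qquad M_0=\frac{-2M_1}{\eps^{2/7}K^2\{\phi_a,\phi_b\}},\qquad M_2=-\tfrac12\,\eps^{2/7}K\{M_0,\phi_b\}
\]
and the waves
\begin{align*}
F_a&=M_0\cos K\phi_a,\qquad F_b=\eps^{2/7}\tilde\psi_I\cos K\phi_b,\qquad F_c=\eps^{1/7}\tilde\psi_I\sin K\phi_c,\\
F_+&=M_1\cos K\phi_c+M_2\sin K\phi_c,\\
F_-&=-M_1\cos K\phi_--M_2\sin K\phi_-,\\
F_2&=\tfrac12\,\eps^{1/7}K\big(\{M_1,\phi_c\}\cos2K\phi_c+\{M_2,\phi_c\}\sin2K\phi_c\big).
\end{align*}
The amplitudes of $F_a$, $F_\pm$ and $F_2$ have sizes $\eps^{4/7}$, $\eps^{6/7}$ and $\eps$. Since $\tilde\psi_I=1$ near the support of $W_{Ij}$, the product formulas for sine and cosine give the exact identities
\begin{equation}\label{br}
\{F_a,F_b\}=F_++F_-,\qquad \{F_+,F_c\}=\{W_{Ij},\phi_c\}+F_2 .
\end{equation}

We realize these waves by Lemma \ref{Lreal} at the following roots, where $t_-=(5+\sqrt{337})/26\in(0.89,0.90)$ is a root of $Q_-$:
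\[
\begin{array}{c|ccccccc}
\mbox{wave}&F_a&F_b&F_-&-F_a&F_c&F_+&-F_2\\ \hline
\mbox{polynomial}&Q_a&Q_b&Q_-&Q_a&Q_c&Q_c&2Q_c\\
t_*-10j&-1&0&t_-&1&2&3&3\\
\mbox{part of}&g&h&g&g&h&g&g
\end{array}
\]
Let $h$ and $g$ be the sums, over all $(I,j)$, of the potentials indicated in the last row. The function $h$ does not depend on $\beta,\tilde\beta$. The layers of $h$ are disjoint from those of $g$, and $\int g\,\vol=0$, so the Calabi invariants remain equal. The statement on the supports and the bound (\ref{size}) follow from Lemma \ref{Lreal}. In particular the new pairs are perturbations. We also have
\[
\|h\|_2=\tO(\eps^{1/7}),\qquad \|g\|_{20}=\tO(\eps^{4/7}).
\]

\head{The effect of the correction} Fix $|\tau|\le\pi/2$. Outside $D_r$, the label $\xi$ varies by $\tO(\eps^{1/7})\ll\delta$ along a characteristic of $\beta+[h]$ or $\tilde\beta+[h]$. This has two consequences.
\begin{itemize}
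\item If the initial or the final label lies outside $\Omega_{r+\ell/4}$, the label stays outside $\Omega_{r+\ell/5}$, and the characteristic misses $D_r$.
\item If the initial (final) label lies in $\Omega_{r+\ell/4}$, the characteristic crosses the whole shell $r+2\ell/5\le\varrho\le r+\ell$ on its way in (out), with label in $\Omega_{r+\ell/3}$.
\end{itemize}

Let $S_1=S[\beta+[h]]$ and $\tilde S_1=S[\tilde\beta+[h]]$. We first show that
\begin{equation}\label{A}
\tilde S_1=S_1+v\circ S_1+\tO(\eps^{8/7}).
\end{equation}
For an initial label outside $\Omega_{r+\ell/4}$, the two characteristics coincide and $v\circ S_1=0$. Otherwise they enter $D_{r+\ell/2}$ together, and leave it with labels $\xi'\in\Omega_{r+\ell/3}$ and $\xi'+v(\xi')$. Let $s_*$ be the value of $s$ at which the first one crosses $\varrho=r+2\ell/5$ outwards. For $s\ge s_*$ both are characteristics of $[h]$ alone. By (\ref{ode}), the corresponding flow map $\Psi$ satisfies $\|\Psi-\id\|_1=\tO(\eps^{1/7})$. Hence
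\[
\Psi(\xi'+v(\xi'))-\Psi(\xi')=v(\xi')+\tO(\eps^{8/7})=v(\Psi(\xi'))+\tO(\eps^{8/7}),
\]
which is (\ref{A}).

Next let $G(\xi)$ be the integral of $[g]_\tau$ along the characteristic of $\tilde\beta+[h]$ with final label $\xi$. We claim that
\begin{equation}\label{B}
G=-\chi\,\dv W+\tO(\eps^{8/7}).
\end{equation}
Inside each layer of $g$ the characteristic is a ray, so Lemma \ref{Lreal} applies. If $\xi\notin\Omega_{r+\ell/4}$, all the contributions are negligible and $\dv W=0$. If $\xi\in\Omega_{r+\ell/4}$, the inward passage is negligible, and on the outward passage the layers are met in the order of increasing $t$.

Consider one group $j$, and sum each wave over the cubes of the group. These cubes are disjoint, so (\ref{br}) holds for the sums. Let $\xi_1,\xi_2,\xi_3$ be the labels before the layer of $F_b$, between the layers of $F_b$ and $F_c$, and after the layer of $F_c$. Integrate (\ref{ode}) across these two layers, as in Lemma \ref{Lvar}, and use Lemma \ref{Lreal}. We find
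\[
\xi_1=\xi_2-X_{F_b}(\xi_2)+\tO(\eps^{4/7}),\qquad \xi_2=\xi_3-X_{F_c}(\xi_3)+\tO(\eps^{2/7}).
\]
By Taylor's formula,
\begin{align*}
F_a(\xi_1)&=F_a(\xi_2)-\{F_a,F_b\}(\xi_2)+\tO(\eps^{8/7}),\\
F_+(\xi_2)&=F_+(\xi_3)-\{F_+,F_c\}(\xi_3)+\tO(\eps^{8/7}).
\end{align*}
With errors $\tO(\eps^{8/7})$, and by (\ref{br}), the contribution of the group to $G$ is therefore
\begin{align*}
&F_a(\xi_1)+(F_--F_a)(\xi_2)+(F_+-F_2)(\xi_3)\\
&\qquad\approx-F_+(\xi_2)+(F_+-F_2)(\xi_3)\approx\sum_I\{W_{Ij},\phi_c\}(\xi_3).
\end{align*}
Since $\xi_3-\xi=\tO(\eps^{1/7})$, we may replace $\xi_3$ by $\xi$ with the same error. Summing over $j$ and using (\ref{sum}) proves (\ref{B}).

Both $G$ and $\chi\,\dv W$ have $C^{20}$ norm $\tO(\eps^{4/7})$. By interpolation, their sum has $C^1$ norm $\tO(\eps^{39/35})$. Then (\ref{div}) gives $X_G=-\chi v+\tO(\eps^{39/35})$. Now apply (\ref{var}) with $\eta=[g]$, noting that $\|g\|_2^2=\tO(\eps^{8/7})$, and use (\ref{A}):
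\[
S[\tilde\beta+[h+g]]-S[\beta+[h]]=(1-\chi)\,v\circ S_1+\tO(\eps^{39/35}).
\]
Since $39/35>1.1$, this gives (\ref{gain}) and proves the Proposition. \qed

\head{The iteration} We return to the original angle $\tau$. Choose a small $\tau_0>0$ such that $|L_\tau-\partial_x|\le1/2$ on $D_{2r_0}$ for $|\tau-\pi/2|\le2\tau_0$. For type 0 take a cutoff equal to 1 for $|\tau|\le\pi/2-\tau_0/2$. For type 1 take a cutoff supported in $|\tau-\pi/2|<\tau_0$ and equal to 1 for $|\tau-\pi/2|\le\tau_0/2$. The characteristics for $\tau+\pi$ are those for $\tau$ run backwards, so $\err(\tau+\pi)\le C\,\err(\tau)$. Thus (\ref{gain}) controls all the angles.

Say that a pair $(\beta,\tilde\beta)$ is of class $(k,n)$ if it satisfies the hypotheses of the Proposition with $\eps=k^{-n}$. A {\it step} consists of two applications of the Proposition. The first is of type 0, with parameters $k$ and $k^{-n}$. The second is of type 1, with parameters $k^{1.03}$ and $Ck^{-n}$. Its hypotheses hold by (\ref{gain}) and (\ref{size}), provided the $C^{25}$ norms and the radius stay within their bounds, which we check below. A step increases the radius by at most $2/\log k$, and produces
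\begin{equation}\label{step}
\err\le Ck^{-1.1\,n},\qquad \|\mbox{increments}\|_m\le C_{m,n}\,k^{-n/8+1.06\,m}.
\end{equation}
Enlarging $n_*$ and $k_*(n)$, we may assume for $k\ge k_*(n)$ that
\begin{itemize}
\item the new mismatch is at most $(k^{1.07})^{-(n+1)}$;
\item the new $C^N$ norms are at most $(k^{1.07})^N$;
\item the increments have $C^m$ norm at most $1/k$ for $m\le n/20$.
\end{itemize}

Fix $m_0\ge25$ and $n_0\ge\max(n_*,20m_0)$. Put $k_{i+1}=k_i^{1.07}$, with $k_0\ge k_*(n_0)$ so large that $\sum2/\log k_i<r_0$, $1/\log k_0<\tau_0$, and $\sum1/k_i$ is as small as we wish. Let $f_1$ be a bump of integral 1 supported in $r_0/4<\varrho<r_0$. We start from the type 0 pair
\[
\beta=0,\qquad \tilde\beta=\Big[f-f_1\int f\,\vol\Big],\qquad f\in\eps_0{\cal F}.
\]
For small $\eps_0$ it is of class $(k_0,n_0)$, with $r=r_0$ and with small $C^{m_0}$ norm. The steps can then be repeated indefinitely. The radii stay below $2r_0$, and the $C^{m_0}$ norms stay small.

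If $n$ is kept fixed from some step on, (\ref{step}) and $1.06<1.07$ show that, for each $m\geq1$, the $C^m$ norms are eventually at most $k_i^m$. This holds uniformly in $f$. Hence, at a step independent of $f$, the pair is of class $(k_i,n+1)$ and $k_i\ge k_*(n+1)$. At that step we replace $n$ by $n+1$, and we continue in the same way.

Thus $n\to\infty$, and for every $m$ the increments are eventually at most $1/k_i$ in $C^m$. The pairs converge in $C^\infty$ to perturbations $\beta,\tilde\beta$, as small as we wish in $C^{m_0}$, with
\begin{equation}\label{equal}
S_\tau[\tilde\beta]=S_\tau[\beta]\quad\mbox{for all }\tau .
\end{equation}
The limit $\beta$ is a sum of terms $[h]$, and so does not depend on $f$.

No term of type 1 meets the half cylinder
\[
{\cal C}=\{y^2+z^2\le r_0^2/16,\ x\le r_0/4\}.
\]
Indeed, at a point of $\cal C$ with $r_0\le\varrho\le2r_0$ one has $\partial_x\varrho\le-\sqrt{15}/4$. Hence $L_\tau\varrho<0$ there for $|\tau-\pi/2|\le2\tau_0$, whereas the terms of type 1 lie on outgoing halves of such rays.

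\head{Return to Hamiltonian form} Write ${\cal A}^i=\alpha^i+\beta^i$ and ${\cal A}_\tau=\alpha_\tau+\beta_\tau$. Let $B$ span the kernel of $d{\cal A}^1$, with $Bx=1$. Solve
\[
BY=BZ=0,\qquad B\Gamma={\cal A}^0(B),\qquad (Y,Z,\Gamma)=(y,z,0)\ \mbox{ for }x<-2r_0 .
\]
Then $d{\cal A}^1=dY\wedge dZ$. The form ${\cal A}^0-d\Gamma$ annihilates $B$, so it equals $X\,dY+{\cal H}\,dZ$ for some functions $X,{\cal H}$. On $D_{4r_0}$, the functions $(X,Y,Z,{\cal H})$ are $C^m$-close to $(x,y,z,H_0)$ if $\|\beta\|_{m+3}$ is small. So $\Theta=(X,Y,Z)$ is a diffeomorphism of $D_{4r_0}$ onto a set containing $D_{7r_0/2}$, and it maps $D_{2r_0}$ into the interior of $D_{5r_0/2}$. With $H_1={\cal H}\circ\Theta^{-1}$ we have
\[
d{\cal A}_\tau=\Theta^*\omega_\tau[H_1],\qquad \omega_\tau[H]:=\cos\tau\,(dx\wedge dy+dH\wedge dz)+\sin\tau\,dy\wedge dz .
\]
Do the same for $\tilde\beta$. In $\cal C$ there are only terms of type 0, so $\Theta=\tilde\Theta=\id$ there. Therefore $H_1=H_0$ and $\tilde H_1=H_0+f$ in $D$.

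Let $\Phi_\tau$ send the point of a characteristic of $\beta$ to the point, with the same $s$, of the characteristic of $\tilde\beta$ with the same initial label. It is a diffeomorphism, smooth in $\tau$, and $\Phi_\tau^*d\tilde{\cal A}_\tau=d{\cal A}_\tau$. For a point outside $D_{2r_0}$, the ray through it misses that ball in at least one direction. By (\ref{equal}), $\Phi_\tau$ is therefore the identity outside $D_{2r_0}$. It follows that
\[
\Phi_\tau^*\tilde{\cal A}_\tau-{\cal A}_\tau=d\sigma_\tau,\qquad \sigma_\tau=0\ \mbox{ outside }D_{2r_0}.
\]
Differentiate at $\tau=\pi/2$, and put ${\cal V}=\dot\Phi\circ\Phi^{-1}$:
\[
{\cal A}^0-\Phi^*\tilde{\cal A}^0+\Phi^*\big(\iota_{\cal V}d\tilde{\cal A}^1+d\,\iota_{\cal V}\tilde{\cal A}^1\big)=d\dot\sigma .
\]
Integrate this along an integral curve of $B$ with endpoints outside $D_{2r_0}$. Its image under $\Phi$ is an integral curve of $\tilde B$ with the same endpoints, so only the first two terms contribute. Thus $(\tilde Y,\tilde Z,\tilde\Gamma)=(Y,Z,\Gamma)$ outside $D_{2r_0}$. Consequently $\tilde\Theta=\Theta$ and $\tilde{\cal H}={\cal H}$ there, and $\tilde H_1-H_1$ is supported in $D_{5r_0/2}$.

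Let $\rho_1$ be a cutoff supported in $D_{3r_0}$ and equal to 1 on $D_{5r_0/2}$. Let $\rho_2(x)$ be a bump of integral 1 supported in $(5r_0/2,3r_0)$. Define
\[
H=H_0+\rho_1(H_1-H_0)-\rho_2(x)\int\rho_1(H_1-H_0)\,dx,\qquad H_f=H+\tilde H_1-H_1 .
\]
The diffeomorphism $\tilde\Theta\circ\Phi_\tau\circ\Theta^{-1}$, extended by the identity, is supported in $D_{5r_0/2}$ and pulls $\omega_\tau[H_f]$ back to $\omega_\tau[H]$ on all of $\RR^3$. The kernel of $\omega_\tau[H]$ is spanned by the field (\ref{L}) with $\lambda=\tan\tau$. So the diffeomorphism maps each trajectory of $H$ to a trajectory of $H_f$ with the same two asymptotes, and $\vec\Delta[H_f]\equiv\vec\Delta[H]$.

By construction $\int(H-H_0)\,dx=0$. For large $\lambda$, using $x$ as the parameter on the trajectories, one finds
\[
\lim_{\lambda\to\infty}\lambda\,\Delta^1[H]\big((-\lambda z,y),\lambda\big)=\int H_y(x,y,z)\,dx .
\]
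Hence $\int(H_f-H)\,dx$ does not depend on $y$, and so it vanishes. The $x$-primitives of $H-H_0$ and $H_f-H_0$ are therefore supported in $D_{5r_0}\subset U$. Smallness in $C^m$ follows by taking $m_0\ge m+3$. This proves Theorem \ref{T1}. \qed

\head{Transparent potentials} We now prove Theorem \ref{T2}; the notation is independent of the previous one. Let $\vec\Delta[H]\equiv0$, and let $\cal Q$ be a cube containing the support of $H$. The Jost eigenfunctions of $\hat L$ at $z=-\infty$ and $z=+\infty$ coincide. Write them as
\[
\varphi^1=x-\lambda z+a,\qquad \varphi^2=y+b .
\]
Then $\{\varphi^1,\varphi^2\}=1$, $\hat La=-H_y$ and $\hat Lb=H_x$. Moreover $a=b=0$ outside $\cal Q$, because the free trajectory through such a point misses $\cal Q$ in at least one direction.

Since $(\varphi^1,\varphi^2)$ preserves area for every $\lambda$, there is a function $\cal K$, equal to $zy$ outside $\cal Q$, with $\varphi^j_\lambda+\{\varphi^j,{\cal K}\}=0$. The commutator of $\hat L$ and $\partial_\lambda+\{\cdot,{\cal K}\}$ is $\{\cdot,\hat L{\cal K}-y\}$, and it annihilates both $\varphi^j$. Hence $\hat L{\cal K}=y$. The function $g=z\varphi^2-{\cal K}$ vanishes outside $\cal Q$, and
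\begin{gather}
\hat Lg=b,\qquad b_\lambda=-g_x+\{b,g\},\label{t1}\\
\varphi^1_z\varphi^2_\lambda-\varphi^1_\lambda\varphi^2_z=\{H+\lambda y,{\cal K}\}={\cal K}_z-y=(zb-g)_z .\label{t2}
\end{gather}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(dx\,dy\,dz)$, and let a prime denote $d/d\lambda$. By (\ref{t2}),
\[
\partial_\lambda(b^2\varphi^1_z)-\partial_z(b^2\varphi^1_\lambda)=2b\,(zb-g)_z .
\]
Integration over $\RR^3$ gives
\begin{equation}\label{t3}
\big((b^2,a_z)-\lambda\|b\|^2\big)'=\|b\|^2-2(b,g_z).
\end{equation}
The operator $\hat L$ is skew-symmetric, so (\ref{t1}) yields
\begin{gather*}
(H,g_x)=-(\hat Lb,g)=\|b\|^2,\qquad (b,g_x)=-\tfrac12(\|b\|^2)',\\
(b,\{g,H\})=(H,\{b,g\})=(H,b)'+\|b\|^2 .
\end{gather*}
As $g_z=b-\lambda g_x-\{g,H\}$, it follows that $(b,g_z)=\frac\lambda2(\|b\|^2)'-(H,b)'$. Substituting in (\ref{t3}), we obtain the energy identity
\begin{equation}\label{energy}
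\frac{d}{d\lambda}\Big[(b^2,a_z)-2(H,b)\Big]=2\|b\|^2 .
\end{equation}

For large $|\lambda|$, the trajectories and the functions $a,b$ along them solve
\[
\frac{d}{dx}(y,z,a,b)=\frac{(-H_x,\,1,\,-H_y,\,H_x)}{\lambda+H_y}.
\]
This system is smooth in $1/\lambda$ and trivial at $1/\lambda=0$. So $b$ and $a_z$ are $O(1/\lambda)$ on $\cal Q$, and the bracket in (\ref{energy}) tends to zero as $\lambda\to\pm\infty$. Therefore $b\equiv0$, and $H_x=\hat Lb=0$. Since $H$ has compact support, $H\equiv0$. \qed

\section{Conclusions and open problems}

We have shown that the direct scattering map of (\ref{L}) is not injective on any nonempty open subset of $C_c^\infty(\RR^3)$, and that the zero Hamiltonian is the only one with vanishing data. The spectral data of \cite{MS1,MS2} are all computed from $\vec\Delta$, so they are the same for $H$ and $H_f$. Neither the nonlinear nor the linear inversion scheme of those papers can therefore hold for all small smooth potentials, in contrast with the Pavlov case \cite{GSW}. The difference comes from the condition $H_{xx}\neq0$, which makes the plane field spanned by the Lax operators non-integrable.

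Our results concern the scattering transform at a fixed time, and assert nothing about the evolution (\ref{heav}). They leave the following questions open: i) whether a generic smooth Hamiltonian, in the sense of Baire, is determined by its data; ii) what regularity restores uniqueness, since the Hamiltonians constructed here are only known to be $C^\infty$; iii) whether Theorem \ref{T2} holds for non-Hamiltonian vector fields, to which the identity (\ref{energy}) does not apply.

\end{document}
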